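\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{A short construction of two-end solutions to the Allen-Cahn equation in $\mathbb{R}^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Entire solutions of the Allen-Cahn equation
\begin{equation}
-\Delta u=u-u^{3},\qquad |u|<1, \label{AC}
\end{equation}
are diffuse counterparts of complete minimal surfaces. The plane corresponds to the heteroclinic solution $H(t)=\tanh(t/\sqrt2)$. This paper concerns the solutions in $\mathbb{R}^3$ which correspond to the catenoid. Denote points by $(x_1,x_2,z)$ and let $r=\sqrt{x_1^2+x_2^2}$. Following Gui-Liu-Wei \cite{GLW}, a solution $u=u(r,z)$ which is even in $z$ is called a \emph{two-end solution with growth rate $k$} if, for some $c\in\mathbb{R}$,
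\begin{equation}
\lim_{r\to+\infty}\left\Vert u(r,\cdot)-H(\cdot-k\ln r+c)\right\Vert_{L^\infty(0,+\infty)}=0. \label{asy}
\end{equation}

The first examples came from Lyapunov-Schmidt reduction. Those of del Pino-Kowalczyk-Wei \cite{DKW} have large $k$, and those of Agudelo-del Pino-Wei \cite{ADW} have $k$ slightly above $\sqrt2$. The symmetry of solutions with two ends and their relation to the Morse index have been studied by Gui-Wang-Wei \cite{GWW}, Liang-Yang \cite{LY} and Liu-Wang-Wei-Wu \cite{LWWW}. Existence in the whole range $k>\sqrt2$ is the main theorem of \cite{GLW}, and our purpose is to give it a short proof.

\begin{theorem}[Gui-Liu-Wei]
\label{main}Let $k>\sqrt2$. Then (\ref{AC}) has a two-end solution in $\mathbb{R}^3$ with growth rate $k$. It satisfies $u_z>0$ for $z>0$ and $u_r<0$ for $r>0$.
\end{theorem}

The proof in \cite{GLW} continues the solutions of \cite{DKW} by real analytic bifurcation theory. It requires a compactness theorem proved in Fermi coordinates, a Fredholm theory in weighted spaces, moving planes, and a separate analysis of each end of the moduli space. None of these is used below. We fix $k$, take a mountain pass solution in a cylinder of radius $R$, and let $R\to+\infty$. Only the maximum principle, the Sobolev inequality and standard estimates for the Laplacian are taken for granted. We do not address the other results of \cite{GLW}, namely the structure of the moduli space and nonexistence for $k\le\sqrt2/2$.

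The argument rests on two observations. The first is that the growth rate can be prescribed by a \emph{pressure}. We lower the well at $-1$ by an amount of order $k/R^2$ and impose the Neumann condition on the wall of the cylinder. The balancing formula then shows that the flux through the plane $z=0$, suitably normalized, is $k+O(1/R)$.

The second observation prevents this flux from escaping to infinity. Comparing the mountain pass level with a lower bound obtained by completing squares, we find that the interface lies above $z=\frac k2\ln r-C$. This is only half of the true height, but it is enough. Below the interface, $1+u$ decays exponentially at any rate less than $\sqrt2$. So the flux density on $z=0$ is at most $r^{-\sqrt2k+o(1)}$, and $r^{-\sqrt2 k}$ is integrable at infinity in the plane exactly when $k>\sqrt2$. Thus the threshold appears without any reduction to the Toda system.

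The closest earlier works in method are those of Gui-Liu-Wei \cite{GLW2} on four-end solutions in $\mathbb{R}^2$ and of Liu-Wang-Wei \cite{LWW} on catenoid type solutions of a free boundary problem. The scheme of a mountain pass among monotone functions on expanding domains is theirs, and \cite{LWW}, which prescribes $k$ through Dirichlet data, also compares the energy with the area of a catenoid. The balancing formula is a Hamiltonian identity in the sense of Gui \cite{Gui} and is used in \cite{GLW} as well. Completing the square is the device of Modica-Mortola \cite{MM} and Bogomolny \cite{B}, and unbalancing the wells is the usual way to produce interfaces of constant mean curvature. We run the mountain pass argument \cite{AR} inside an invariant convex set, in the spirit of Hofer \cite{Ho}, with the convex splitting iteration \cite{Ey} as the deformation.

In Section \ref{cylinder} we solve the problem in the cylinder. Section \ref{estimates} contains the estimates which are uniform in $R$, and in Section \ref{limit} we pass to the limit and prove (\ref{asy}). A routine monotonicity lemma is proved in the appendix.

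\section{\label{cylinder}Mountain pass solutions in large cylinders}

\subsection{Preliminaries}

Fix $k>\sqrt2$, and choose $\varepsilon\in(0,\frac12)$ and $\delta>0$ so that
\begin{equation}
\beta:=\sqrt2(1-\varepsilon)\quad\text{satisfies}\quad \frac{\beta k}{2}>1+\delta. \label{beta}
\end{equation}
The radius $R$ is always large, and $C$ denotes positive constants independent of $R$. For $|s|\le1$ put
\[
S(s)=\frac{1-s^2}{\sqrt2},\qquad F(s)=\frac12S(s)^2,\qquad G(s)=\int_s^1S=\frac{(1-s)^2(2+s)}{3\sqrt2},
\]
and let $\sigma=G(-1)$. Then $H'=S(H)$, and
\begin{equation}
G(s)+G(-s)=\sigma,\qquad G(s)\le CS(s)^2\quad\text{if } s\ge-1+\varepsilon. \label{G}
\end{equation}
Inside integrals we often write $S$ for $S(u)$.

We shall use the following consequence of the local $W^{2,p}$ estimates \cite{ADN}. Let $Z=\{r<R\}\subset\mathbb{R}^3$ and $x\in\overline Z$. If $w$ is a weak solution of $\Delta w=g$ in $B_1(x)\cap Z$, with $w_r=0$ on $B_1(x)\cap\partial Z$, then
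\begin{equation}
\Vert w\Vert_{C^{1,1/2}(B_{1/2}(x)\cap Z)}\le C\sup_{B_1(x)\cap Z}\left(|w|+|g|\right). \label{ell}
\end{equation}
The constant does not depend on $R$ because the walls $\partial Z$ are uniformly smooth.

Set
\[
L=R^3,\qquad a=\frac{2k}{R^2},\qquad\theta=\frac a{\sqrt2}\le\frac12,\qquad\Omega=\{r<R,\ 0<z<L\}\subset\mathbb{R}^3 .
\]
We consider the problem
\begin{equation}
\left\{
\begin{array}{l}
-\Delta u=(u-\theta)(1-u^2)\ \text{ in }\Omega,\\
u=1\text{ on }z=L,\quad u_z=0\text{ on }z=0,\quad u_r=0\text{ on }r=R.
\end{array}
\right. \label{P}
\end{equation}
Its energy is
\[
J(u)=\int_0^R\!\!\int_0^L\left(\frac12|\nabla u|^2+F(u)-aG(u)\right)r\,dz\,dr,
\]
and we look for a solution in the closed convex set
\[
\mathcal K=\left\{u=u(r,z)\in H^1(\Omega):\ |u|\le1,\ u_r\le0\le u_z,\ u=1\text{ on }z=L\right\}.
\]

It is convenient to integrate the pressure term by parts. Let
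\[
p(r)=\frac kr\left(1-\frac{r^2}{R^2}\right),\qquad M(r)=\int_0^LG(u(r,z))\,dz .
\]
One may think of $M/\sigma$ as the height of the interface and of $p$ as its expected slope. Since $(rp)'=-ar$ and $M'=-\int_0^LSu_r\,dz$, every Lipschitz function $u(r,z)$ with $|u|\le1$ satisfies
\begin{equation}
J(u)=\int_0^R\!\!\int_0^L\left(\frac12|\nabla u|^2+\frac12S^2+pSu_r\right)r\,dz\,dr-kM(0). \label{J}
\end{equation}

\subsection{Existence with an energy bound}

The goal of this section is the following result.

\begin{proposition}
\label{exist}Problem (\ref{P}) has a solution $u_R\in\mathcal K\cap C^2(\overline\Omega)$ with $|\nabla u_R|\le C$ and
\[
0<J(u_R)\le A+1,\qquad\text{where }A:=\frac\sigma2\left(R^2-\int_k^Rp^2r\,dr\right).
\]
\end{proposition}

The upper bound comes from sliding a single interface vertically.

\begin{lemma}
\label{path}There is a continuous path in $\mathcal K$ which starts at the constant $1$, ends at a point where $J<0$, and along which $J\le A+1$.
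\end{lemma}

\begin{proof}
Let $\gamma(r)=0$ for $r\le k$ and $\gamma(r)=\int_k^rp$ for $k\le r\le R$. Define
\[
w_t=H(z-t-\gamma(r)),\qquad-\infty\le t\le L/2,
\]
with $w_{-\infty}=1$. As $p\gamma'=\gamma'^2$, the bracket in (\ref{J}) equals $(1-\frac12\gamma'^2)S^2$ for $u=w_t$. Moreover $0\le\gamma'\le1$ and $\int_0^LS(w_t)^2dz\le\int_{\mathbb R}H'^2=\sigma$. Therefore
\[
J(w_t)\le A-k\int_0^LG(H(z-t))\,dz\le A.
\]
For $t=L/2$ the last integral is at least $\sigma L/4$, so that $J(w_{L/2})<-1$.

To meet the boundary condition, replace $w_t$ by $1-\min\{1,L-z\}(1-w_t)$, which belongs to $\mathcal K$. This changes $w_t$ only where $z>L-1$. There $z-t-\gamma\ge R$, so $J$ changes by at most $CR^2e^{-2R}\le1$.
\end{proof}

The function $N(s)=3s+(s-\theta)(1-s^2)$ is nondecreasing on $[-1,1]$, and $N(\pm1)=\pm3$. For $u\in\mathcal K$, let $Tu$ be the weak solution $v$ of
\[
-\Delta v+3v=N(u)\ \text{ in }\Omega
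\]
with the boundary conditions of (\ref{P}). The map $T$ is continuous in $H^1$, and $T1=1$. The next lemma follows from the maximum principle and is proved in the appendix.

\begin{lemma}
\label{mono}If $u\in\mathcal K$, then $Tu\in\mathcal K$ and $\Vert Tu\Vert_{C^{1,1/2}(\overline\Omega)}\le C$. Every fixed point of $T$ belongs to $C^2(\overline\Omega)$ and solves (\ref{P}).
\end{lemma}

\begin{proof}[Proof of Proposition \ref{exist}]
We use the Hilbert norm $\Vert u\Vert^2=\iint(|\nabla u|^2+3u^2)\,r\,dz\,dr$. Then $J(u)=\frac12\Vert u\Vert^2-\iint\Phi(u)\,r\,dz\,dr$, where $\Phi'=N$, so $\Phi$ is convex on $[-1,1]$. For $v=Tu$, convexity and the equation for $v$ give
\begin{equation}
J(v)-J(u)\le\frac12\Vert v\Vert^2-\frac12\Vert u\Vert^2-\langle v,v-u\rangle=-\frac12\Vert v-u\Vert^2. \label{descent}
\end{equation}
Next, $F(s)-aG(s)\ge\frac12(1-s)^2-(1-s)^3$ on $[-1,1]$. By the Sobolev inequality there are $\rho_0,c_0>0$, depending on $R$, such that for $u\in\mathcal K$ we have $J(u)\ge0$ if $\Vert u-1\Vert\le\rho_0$ and $J(u)\ge c_0$ if $\Vert u-1\Vert=\rho_0$.

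Let $\Gamma\subset\mathcal K$ be the path of Lemma \ref{path}. By (\ref{descent}), each path $T^n\Gamma$ also joins $1$ to a point where $J<0$, so it crosses the sphere $\Vert u-1\Vert=\rho_0$. Hence the compact sets $\{w\in\Gamma:J(T^nw)\ge c_0\}$ are nonempty. They decrease with $n$, so they have a common point $w$. Then $c_0\le J(T^nw)\le A+1$ for all $n$, and (\ref{descent}) shows that $\Vert T^{n+1}w-T^nw\Vert\to0$. By Lemma \ref{mono}, a subsequence of $T^nw$ converges in $C^1(\overline\Omega)$. Its limit is a fixed point of $T$ with the required properties.
\end{proof}

\section{\label{estimates}Uniform estimates}

In this section $u=u_R$, extended evenly across $z=0$. We study the flux density
\[
b(r)=\frac12u_r(r,0)^2+F(u(r,0)).
\]

\begin{proposition}
\label{tight}We have
\begin{equation}
\left\vert\int_0^Rb\,r\,dr-\sigma k\right\vert\le\frac CR, \label{flux}
\end{equation}
and
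\begin{equation}
b(r)\le C(1+r)^{-2-2\delta}\quad\text{for }0\le r\le R. \label{decay}
\end{equation}
\end{proposition}

The first assertion comes from the balancing formula
\begin{equation}
\partial_z\left[r\left(\frac12u_r^2-\frac12u_z^2+F(u)-aG(u)\right)\right]=\partial_r\left(ru_ru_z\right), \label{bal}
\end{equation}
which is the equation in (\ref{P}) multiplied by $ru_z$.

\begin{lemma}
\label{bottom}Estimate (\ref{flux}) holds, and
\begin{equation}
\int_0^R\left[\sigma-G(u(r,0))\right]r\,dr\le C. \label{hole}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{bal}) and the Neumann condition on $r=R$, the number
\[
E=\int_0^R\left(\frac12u_z^2-\frac12u_r^2-F(u)+aG(u)\right)r\,dr
\]
is independent of $z$. Taking $z=L$ shows that $E\ge0$. Integrating in $z$, and using $J(u)>0$ and $0\le u_z\le C$, we get
\[
EL=\iint u_z^2\,r\,dz\,dr-J(u)\le C\iint u_z\,r\,dz\,dr\le CR^2 .
\]
Thus $0\le E\le C/R$. Taking $z=0$ and recalling that $aR^2/2=k$, we find
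\begin{equation}
\int_0^Rb\,r\,dr=\sigma k-E-a\int_0^R\left[\sigma-G(u(r,0))\right]r\,dr\le\sigma k. \label{zero}
\end{equation}
So it suffices to prove (\ref{hole}).

If $u\ge\theta$ everywhere, then testing (\ref{P}) with $1-u$ gives $u\equiv1$, contrary to $J(u)>0$. Hence $u(R,0)=\min u<\frac12$. Let $r_*$ be the least $r\ge0$ with $u(r,0)\le\frac12$. If $r_*>1$, the gradient bound gives $\frac12\le u(r,0)\le\frac34$ on an interval $[r_*-1/C,r_*]$, and then (\ref{zero}) forces $r_*\le C$. For $r\ge r_*$ we have $\sigma-G(u(r,0))=G(-u(r,0))\le Cb(r)$ by (\ref{G}). Now (\ref{hole}) follows from (\ref{zero}).
\end{proof}

We turn to the height of the interface. For $2k\le r\le R$ we have $0\le p\le\frac12$. With $q=\sqrt{1-p^2}$, the bracket in (\ref{J}) can be written as
\begin{equation}
\frac12|\nabla u|^2+\frac12S^2+pSu_r=\frac12(u_r+pS)^2+\frac12(u_z-qS)^2+qSu_z. \label{square}
\end{equation}
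Accordingly we define
\[
Q(r)=\frac12\int_0^L\left[(u_r+pS)^2+(u_z-qS)^2\right]dz,\qquad D(\lambda)=\int_\lambda^RQ\,r\,dr .
\]
Since $\frac34S^2\le(u_z-qS)^2+2qSu_z$ and $\int_0^LSu_z\,dz\le\sigma$, we have
\begin{equation}
\int_0^LS^2dz\le3\left(Q(r)+\sigma\right). \label{thick}
\end{equation}
Finally, let $\ell(r)$ be the length of the interval $\{z\in[0,L]:u(r,z)\le-1+\varepsilon\}$, which may be empty. Both $\ell$ and $M$ are nondecreasing. The next lemma is the key step.

\begin{lemma}
\label{key}There is $\lambda_0\ge2k$, independent of $R$, such that
\[
D(\lambda)+\sigma k^2\ln\lambda\le2\sigma k\,\ell(2\lambda)+C\quad\text{for }\lambda_0\le\lambda\le R/2 .
\]
\end{lemma}

\begin{proof}
Let $2k\le\lambda\le R/2$. We bound (\ref{J}) from below. For $r>\lambda$ we use (\ref{square}). For $r<\lambda$ we use $\frac12|\nabla u|^2+\frac12S^2\ge Su_z$ and, since $rp\le k$ and $u_r\le0$,
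\[
\int_0^\lambda\!\!\int_0^LpSu_r\,r\,dz\,dr\ge-k\left(M(\lambda)-M(0)\right).
\]
We have $\int_0^LSu_z\,dz=G(u(r,0))$, and by (\ref{hole}) this may be replaced by $\sigma$ at a bounded total cost. Hence
\begin{align*}
J(u)&\ge D(\lambda)+\sigma\int_0^\lambda r\,dr+\sigma\int_\lambda^Rq\,r\,dr-kM(\lambda)-C\\
&\ge D(\lambda)+A+\frac\sigma2\int_k^\lambda p^2r\,dr-kM(\lambda)-C,
\end{align*}
where we used $q\ge1-\frac12p^2-\frac12p^4$ and $\int_\lambda^Rp^4r\,dr\le C$. As $J(u)\le A+1$ and $p^2r\ge k^2(r^{-1}-2rR^{-2})$, it follows that
\begin{equation}
2D(\lambda)+\sigma k^2\ln\lambda\le2kM(\lambda)+C. \label{height}
\end{equation}

To pass from $M$ to $\ell$, choose $r\in[\lambda,2\lambda]$ with $Q(r)\le\lambda^{-2}D(\lambda)$. By (\ref{G}) and (\ref{thick}),
\[
M(\lambda)\le M(r)\le\sigma\ell(r)+C\int_0^LS(u(r,z))^2dz\le\sigma\ell(2\lambda)+C+C\lambda^{-2}D(\lambda).
\]
Insert this in (\ref{height}). If $\lambda_0$ is large and $\lambda\ge\lambda_0$, the last term is absorbed by the left side.
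\end{proof}

\begin{proof}[Proof of Proposition \ref{tight}]
Only (\ref{decay}) remains. Since $D\ge0$, Lemma \ref{key} provides a constant $C_0$, independent of $R$, such that
\begin{equation}
u(r,z)\le-1+\varepsilon\quad\text{if }2\lambda_0\le r\le R\text{ and }|z|<\frac k2\ln r-C_0. \label{below}
\end{equation}
In this region
\[
\Delta(1+u)=(\theta-u)(1-u)(1+u)\ge\beta^2(1+u).
\]
For $C\le\rho\le R/2$, the region contains the open ball in $\mathbb{R}^3$ with center $(\rho,0,1)$ and radius $s_0=\frac k2\ln\frac\rho2-C_0-1\ge1$. Let $s$ be the distance to the center. The function
\[
w=\frac{s_0\sinh(\beta s)}{s\sinh(\beta s_0)}
\]
solves $\Delta w=\beta^2w$ and equals $1$ on the boundary of the ball. By the maximum principle and (\ref{beta}),
\[
1+u(\rho,1)\le\frac{\beta s_0}{\sinh(\beta s_0)}\le C\rho^{-1-\delta}.
\]
Monotonicity in $r$ and $z$ extends this to
\[
0\le1+u(r,z)\le C(1+r)^{-1-\delta}\quad\text{for }0\le r\le R,\ |z|\le1.
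\]
Since $|\Delta(1+u)|\le3(1+u)$, estimate (\ref{ell}) gives the same bound for $|u_r(r,0)|$. This proves (\ref{decay}).
\end{proof}

\section{\label{limit}Completion of the proof of Theorem \ref{main}}

By interior estimates, along a sequence $R\to+\infty$ the functions $u_R$ converge in $C^2_{loc}(\mathbb{R}^3)$ to a solution $u=u(r,z)$ of $-\Delta u=u-u^3$. It is even in $z$ and satisfies $|u|\le1$, $u_r\le0$, and $u_z\ge0$ for $z\ge0$. From now on $b,M,Q$ refer to this limit, with $L=+\infty$ and $p=k/r$, and constants may depend on $u$. Note that (\ref{bal}) with $a=0$, (\ref{thick}) and (\ref{below}) remain valid. Proposition \ref{tight} and dominated convergence give
\begin{equation}
\int_0^rb(s)\,s\,ds=\sigma k+O(r^{-2\delta})\quad\text{as }r\to+\infty. \label{total}
\end{equation}
In particular $u\not\equiv\pm1$, so $|u|<1$ by the strong maximum principle.

\begin{lemma}
\label{top}As $z\to+\infty$, we have $u\to1$ and $\nabla u\to0$, locally uniformly in $r$. Moreover $\int_{\lambda_0}^\infty Q\,r\,dr<+\infty$.
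\end{lemma}

\begin{proof}
By monotonicity and interior estimates, $u(\cdot,\cdot+t)$ converges in $C^2_{loc}$, as $t\to+\infty$, to a nonincreasing function $U(r)>-1$ with
\[
U''+r^{-1}U'=F'(U),\qquad U'(0)=0.
\]
For the same reasons $U'(+\infty)=0$ and $F'(U(+\infty))=0$. Multiplying by $U'$ and integrating, we get
\[
F(U(+\infty))=F(U(0))+\int_0^\infty r^{-1}U'^2dr .
\]
If $U(+\infty)=-1$, this forces $U\equiv-1$, which is false. Hence $U(+\infty)\in\{0,1\}$ and $U\ge0$.

Consequently $u(2\lambda_0,z_0)>-1+\varepsilon$ for some $z_0>0$. Thus the solutions $u_R$ satisfy $\ell(2\lambda_0)\le z_0$ for large $R$ in our sequence, and Lemma \ref{key} shows that their quantities $D(\lambda_0)$ stay bounded. Fatou's lemma gives $\int_{\lambda_0}^\infty Q\,r\,dr<+\infty$. By (\ref{thick}), $S(U(r))=0$ for almost every $r>\lambda_0$. Since $U$ is nonnegative and nonincreasing, $U\equiv1$.
\end{proof}

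Define
\[
\omega(r)=\int_0^\infty\left[u_r^2+(u_z-S)^2\right]dz .
\]
From $0\le1-q\le p=k/r$ and (\ref{thick}) we get $\omega\le C(Q+r^{-2})$. Therefore
\begin{equation}
\int_{\lambda_0}^\infty\omega\,dr<+\infty. \label{omega}
\end{equation}

\begin{lemma}
\label{log}There is $c\in\mathbb{R}$ such that $M(r)/\sigma=k\ln r-c+o(1)$ as $r\to+\infty$.
\end{lemma}

\begin{proof}
By (\ref{G}), (\ref{thick}) and Lemma \ref{top}, $M(r)$ is finite for almost every $r>\lambda_0$, hence for all $r$ by monotonicity. By Tonelli's theorem it is locally absolutely continuous, with $M'=-\int_0^\infty Su_r\,dz$. Integrate (\ref{bal}) over $(0,r)\times(0,t)$ and let $t\to+\infty$. Lemma \ref{top} and (\ref{total}) yield
\[
-r\int_0^\infty u_ru_z\,dz=\int_0^rb(s)\,s\,ds=\sigma k+O(r^{-2\delta}).
\]
Hence, for almost every large $r$,
\[
M'(r)-\frac{\sigma k}r=\int_0^\infty u_r(u_z-S)\,dz+O(r^{-1-2\delta}).
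\]
The integral on the right is at most $\omega(r)/2$ in absolute value. So the right side is integrable at infinity by (\ref{omega}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{omega}) there are $r_j\in[j,j+1]$ with $\omega(r_j)\to0$. By (\ref{below}) and Lemma \ref{top}, for large $j$ there is $f_j>0$ with $u(r_j,f_j)=0$, and $f_j\to+\infty$. Let $v_j(t)=u(r_j,f_j+t)$ for $t\ge-f_j$. Then $v_j(0)=0$ and $v_j'-S(v_j)\to0$ in $L^2$. Gronwall's inequality shows that $v_j\to H$ locally uniformly. The functions $v_j$ are nondecreasing with values in $[-1,1]$, so in fact
\begin{equation}
\Vert u(r_j,\cdot)-H(\cdot-f_j)\Vert_{L^\infty(0,+\infty)}\to0. \label{profile}
\end{equation}

We claim that $M(r_j)-\sigma f_j\to0$. By (\ref{G}),
\[
M(r_j)-\sigma f_j=\int_{-f_j}^\infty\operatorname{sgn}(t)\,G(|v_j|)\,dt .
\]
For fixed $\tau>0$, the integral over $|t|\le\tau$ tends to zero because $H$ is odd. For the remaining part, use $G(|v_j|)\le CS(v_j)^2$ and $S(v_j)^2\le(v_j'-S(v_j))^2+2S(v_j)v_j'$. These bound it in absolute value by
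\[
C\left[\omega(r_j)+2G(v_j(\tau))+2G(-v_j(-\tau))\right],
\]
which tends to $4CG(H(\tau))$. Letting $\tau\to+\infty$ proves the claim.

Lemma \ref{log} now gives $f_j=k\ln r_j-c+o(1)$, so (\ref{profile}) yields (\ref{asy}) along the sequence $r_j$. For $r_j\le r\le r_{j+1}$ we have $u(r_{j+1},\cdot)\le u(r,\cdot)\le u(r_j,\cdot)$, and $\ln(r_{j+1}/r_j)\to0$. Hence (\ref{asy}) holds in full.

Finally, $u_z$ in $\{z>0\}$ and $-u_{x_1}$ in $\{x_1>0\}$ are nonnegative solutions of the linearized equation. By (\ref{asy}) neither vanishes identically, so both are positive by the strong maximum principle.
\end{proof}

\section{Appendix}

\subsection{Preservation of monotonicity}

\begin{proof}[Proof of Lemma \ref{mono}]
Put $y=1-Tu$ and $\phi=3-N(u)$, so that
\[
-\Delta y+3y=\phi .
\]
By uniqueness $y$ is axially symmetric. Since $0\le\phi\le6$, the weak maximum principle gives $0\le y\le2$.

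Both $y$ and $\phi$ belong to $H^1(\Omega)$ and vanish on $z=L$. Reflect them evenly across $z=0$ and oddly across $z=L$. We obtain bounded, locally $H^1$ functions on the infinite cylinder $Z$, periodic in $z$, which satisfy the same equation with $y_r=0$ on $\partial Z$. The domain now has no corners. Estimate (\ref{ell}) gives the $C^{1,1/2}$ bound, and $y$ is in $H^3$ on bounded parts of $Z$. If $Tu=u$, then the extended $\phi$ is Lipschitz, and Schauder estimates give $u\in C^2(\overline\Omega)$.

It remains to show that $y_z\le0\le y_r$. Recall that $N$ is nondecreasing. In $\Omega$ we have $(-\Delta+3)y_z=\phi_z\le0$. The function $y_z$ vanishes on $z=0$, and its normal derivative vanishes on $r=R$ and, by the reflection symmetry, on $z=L$. Testing with its positive part gives $y_z\le0$.

In $\Omega\cap\{x_1>0\}$ we have $(-\Delta+3)y_{x_1}=\phi_{x_1}\ge0$. The function $y_{x_1}=y_rx_1/r$ vanishes on $x_1=0$, on $r=R$ and on $z=L$, and its normal derivative vanishes on $z=0$. Testing with its negative part gives $y_r\ge0$. Thus $Tu\in\mathcal K$.
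\end{proof}

\end{document}
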